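\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{exam}[thm]{Example}

\newcommand{\comp}{\mathbf{Comp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Normal functors and their values]{A normal functor is determined by one of its values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54B30; Secondary 18F60, 54B35, 28A33}

\begin{abstract}
We construct a compact Hausdorff space $K$ of weight $\aleph_3$ with the following property: two functors $F,G$ on the category $\comp$, normal in the sense of E.~Shchepin, are isomorphic as soon as the spaces $F(K)$ and $G(K)$ are homeomorphic. Moreover, every homeomorphism $F(K)\to G(K)$ has a canonical derivative, which is an isomorphism of functors and obeys the chain rule. Metrizable spaces cannot serve this purpose, because the functors of probability measures and of idempotent probability measures take homeomorphic values on all of them. We also prove that, for any infinite cardinal $\tau$, two normal functors take homeomorphic values on all powers $X^\tau$ if and only if their compositions with the countable power functor are isomorphic.
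\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the question of how much of a functor in the category $\comp$ of compact Hausdorff spaces can be read off from the topology of its values.

The question arises when one compares the probability measure functor $P$ with its max-plus counterpart, the functor $I$ of idempotent probability measures. M.~Zarichnyi \cite{Z} proved that $I$, like $P$, is normal in the sense of E.~Shchepin \cite{S}. He observed that the two functors are not isomorphic, although $I(X)$ and $P(X)$ are homeomorphic for finite $X$. For infinite metrizable $X$ both spaces are Hilbert cubes, by Keller's theorem and by a theorem of Bazylevych, Repov\v s and Zarichnyi \cite{BRZ}. Thus no metrizable compactum tells classical measures from idempotent ones.

Nonmetrizable compacta are more sensitive, and the theory of normal functors grew out of this discovery. The first examples were the hyperspaces, symmetric squares and spaces of measures of the Cantor cube of weight $\aleph_2$, studied by Shapiro \cite{Sh}, Shchepin \cite{S0}, and Ditor and Haydon \cite{DH}. Shchepin's spectral theorem turns a homeomorphism of nonmetrizable compacta into an isomorphism of inverse systems. With its help he showed that the topology of the spaces $F(X^\tau)$ reflects such properties of $F$ as openness and bicommutativity (see \cite{S,TZ}). Later Avil\'es and Kalenda \cite{AK} used the spectral theorem to distinguish many spaces of measures and their finite powers. These results separate particular functors or recover particular properties. We know of no earlier result that recovers an arbitrary normal functor from its values.

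We prove that this can be done, and that one value is enough. \emph{There is a compactum $K$ of weight $\aleph_3$ such that normal functors $F$ and $G$ are isomorphic if and only if the spaces $F(K)$ and $G(K)$ are homeomorphic} (Corollary \ref{c:main}). The homeomorphism is not assumed to respect supports, the embedding of $K$, or any other structure. In particular, the action of a normal functor on maps is determined, up to isomorphism, by the topological types of its values. The corresponding problem for endofunctors of the category of sets is studied in \cite{B,CHL}. There it has a negative answer in general.

The main result, Theorem \ref{t:main}, is more precise. It assigns to every homeomorphism $F(K)\to G(K)$ an isomorphism $F\to G$, in a way compatible with compositions and with natural transformations. It also applies, with a larger $K$, to functors that raise the weight. This allows us to determine when two normal functors agree on all uncountable powers (Corollary \ref{c:powers}).

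The space $K$ contains many copies of a metrizable space $V$ converging to a point $o$. Any two of these copies are joined along a relation on $V$ that encodes the self-maps of the Hilbert cube. We show that a homeomorphism must preserve $F(\{o\})$, and that on sufficiently remote copies of $V$ it induces one and the same map, which respects the relation. The spectral theorem and the use of incomparable small subsets of $\omega_2$ come from \cite{S0,S}. Encoding a diagram by a directed graph is a standard device in the theory of full embeddings \cite{PT}.

\section{Preliminaries}

All spaces are compact Hausdorff and all maps between them are continuous. We put $D=\{0,1\}$ and $Q=[0,1]^{\mathbb N}$. The weight of $X$ is denoted by $w(X)$, the indicator of a set $O$ by $\chi_O$, and the family of finite subsets of a set $A$, directed by inclusion, by $\Fin(A)$. If a functor $F$ preserves embeddings and $W$ is closed in $X$, we regard $F(W)$ as a subspace of $F(X)$.

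\begin{defin}
We call a covariant functor $F\colon\comp\to\comp$ \emph{prenormal} if
\begin{enumerate}
\item $F$ commutes with the limits of inverse systems;
\item $F$ preserves embeddings and onto maps;
\item $F(\bigcap_iW_i)=\bigcap_iF(W_i)$ for closed subsets $W_i$ of a space;
\item $F(f)^{-1}(F(W))=F(f^{-1}(W))$ for every $f\colon X\to X'$ and every closed $W\subset X'$.
\end{enumerate}
A prenormal functor is \emph{normal} \cite{S} if it also preserves singletons, the empty set, and the weight of infinite spaces.
\end{defin}

In this section $F$ and $G$ are prenormal. By (2), $F(f)$ maps $F(W)$ onto $F(f(W))$. By (1) and (2), the maps $F(f)$ with $f\colon X\to Q$ separate the points of $F(X)$.

For a closed relation $R\subset X\times X'$, let
$$R^F=\{(F(\pr_1)c,\,F(\pr_2)c)\mid c\in F(R)\}.$$
This is a closed subset of $F(X)\times F(X')$, the extension of $R$ in the sense of Barr \cite{Ba}. The next lemma is immediate from (2)--(4).

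\begin{lemma}\label{l:rel}
\begin{enumerate}
\item[(a)] The projections of $R^F$ are $F(\pr_1R)$ and $F(\pr_2R)$.
\item[(b)] $R^F\cap(F(W)\times F(W'))=(R\cap(W\times W'))^F$ for closed $W\subset X$, $W'\subset X'$.
\item[(c)] If $R$ is the graph of a map $f$, then $R^F$ is the graph of $F(f)$.
\end{enumerate}
\end{lemma}

The following fact is due to Shchepin \cite{S}.

\begin{lemma}\label{l:cont}
If a net of maps $f_s\colon X\to X'$ converges uniformly to $f$, then $F(f_s)a\to F(f)a$ for every $a\in F(X)$.
\end{lemma}

\begin{proof}
A cluster point of the net $F((f_s,f))a$ lies in $F(U)$ for every closed neighborhood $U$ of the diagonal $\Delta\subset X'\times X'$. Hence it lies in $F(\Delta)$, and its two projections coincide. By compactness, $F(f)a$ is the only cluster point of $F(f_s)a$.
\end{proof}

We need a substitute for sets of small measure. Let $c\in F(Z)$. A net $(O_s)$ of clopen subsets of $Z$ is called \emph{$c$-negligible} if all cluster points of the net $F(\chi_{O_s})c$ in $F(D)$ lie in $F(\{0\})$. For $F=P$ this means that $c(O_s)\to0$.

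\begin{lemma}\label{l:negl}
Let $c\in F(Z)$, let $(O_s)$ and $(O_s')$ be $c$-negligible nets over the same directed set, and let $R\subset X\times X'$ be closed. Suppose that maps $f_s\colon Z\to X$ and $g_s\colon Z\to X'$ satisfy $(f_s(z),g_s(z))\in R$ for $z\notin O_s\cup O_s'$. Then all cluster points of the net $(F(f_s)c,F(g_s)c)$ lie in $R^F$.
\end{lemma}

\begin{proof}
The map $p_s=(f_s,g_s,\chi_{O_s},\chi_{O'_s})$ takes values in the closed set
$$W=\{(x,x',i,j)\in X\times X'\times D^2\mid (x,x')\in R\text{ or }(i,j)\ne(0,0)\}.$$
Every cluster point of $(F(f_s)c,F(g_s)c)$ consists of the first two projections of a cluster point $e\in F(W)$ of $F(p_s)c$. The last two projections of $e$ lie in $F(\{0\})$. By (3) and (4), $e\in F(R\times\{(0,0)\})$.
\end{proof}

Let $\sigma\colon Q\to Q$ be the shift, $\sigma(q_1,q_2,\dots)=(q_2,q_3,\dots)$. For every $k$ choose a countable dense set of maps $Q\to[0,1]^k$, and arrange all the chosen maps in one sequence. Writing their coordinates one after another, we obtain a map $d\colon Q\to Q$. By construction, the maps $\sigma^nd$, $n\ge0$, are dense in the space of all self-maps of $Q$.

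The next statement is a form of the known fact that a normal functor is determined by its action on the self-maps of $Q$ (cf.\ \cite{S,TZ}).

\begin{prop}\label{p:cube}
Let $\theta\colon F(Q)\to G(Q)$ be a map such that $\theta F(\sigma)=G(\sigma)\theta$ and $\theta F(d)=G(d)\theta$. Then there is a unique natural transformation $t\colon F\to G$ with $t_Q=\theta$. If $\theta$ is a homeomorphism, then $t$ is an isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{l:cont}, $\theta F(f)=G(f)\theta$ for all $f\colon Q\to Q$. Let $W\subset Q$ be closed. Write $W=f^{-1}(q)$ with $f\colon Q\to Q$, and let $k\colon Q\to Q$ be the constant map with value $q$. For $a\in F(W)$ we have $F(f)a=F(k)a$, whence $G(f)\theta a=G(k)\theta a\in G(\{q\})$. Thus $\theta(F(W))\subset G(W)$.

Now let $X$ be any space and $a\in F(X)$. For $f\colon X\to Q$ put
$$\Phi_f=\{b\in G(X)\mid G(f)b=\theta F(f)a\}.$$
This closed set is nonempty, because $\theta F(f)a\in G(f(X))$. We have $\Phi_f\subset\Phi_{gf}$ for every $g\colon Q\to Q$, and any two maps $X\to Q$ factor through a third one, since $Q\times Q\cong Q$. Therefore the sets $\Phi_f$ have a common point $t_X(a)$.

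The maps $G(f)$ embed $G(X)$ into a power of $G(Q)$. So the identities $G(f)t_X=\theta F(f)$ determine $t_X$ and show that it is continuous and natural in $X$. They give $t_Q=\theta$, and every natural transformation extending $\theta$ satisfies them. For the last assertion, extend $\theta^{-1}$ as well and use uniqueness.
\end{proof}

\section{The test space}

Let $V=Q\times\{0,1,2,3\}$ and $Q_i=Q\times\{i\}$. Consider the five \emph{arrows}
$$Q_0\xrightarrow{\id}Q_1\xrightarrow{\id}Q_2\xrightarrow{\id}Q_3,\qquad Q_0\xrightarrow{\sigma}Q_2,\qquad Q_1\xrightarrow{d}Q_3 .$$
From now on, $R\subset V\times V$ denotes the union of their graphs.

Fix an infinite cardinal $\lambda$. For normal functors $\lambda=\aleph_0$ will do. Let $\kappa_1<\kappa_2<\kappa_3$ be the three cardinals that follow $\lambda$, regarded as sets of ordinals, and let $\Lambda=\kappa_2\setminus\kappa_1$. A set of cardinality at most $\lambda$ is called \emph{small}. Put
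$$X_\alpha=D^{\kappa_2}\quad(\alpha<\kappa_1),\qquad X_\alpha=V\times D^{\kappa_3}\quad(\alpha\in\Lambda),$$
and add an isolated point $*$ to every $X_\alpha$. For a point $x$ of the product $\prod_{\alpha<\kappa_2}(X_\alpha\sqcup\{*\})$, let $\dom x=\{\alpha\mid x_\alpha\ne*\}$. For $\alpha\in\Lambda\cap\dom x$, let $\bar x_\alpha\in V$ be the first component of $x_\alpha$.

\begin{defin}
The \emph{test space} $K=K_\lambda$ consists of all points $x$ of this product such that either $|\dom x|\le1$,or $\dom x=\{\alpha,\beta\}\subset\Lambda$ with $\alpha<\beta$ and $(\bar x_\alpha,\bar x_\beta)\in R$.
\end{defin}

The complement of $K$ in the product is open, so $K$ is a compactum. Its weight is $\kappa_3$.

\begin{thm}\label{t:main}
Consider the prenormal functors $F$ with $w(F(Q))\le\lambda$. To every pair $F,G$ of such functors and every homeomorphism $h\colon F(K)\to G(K)$ one can assign an isomorphism of functors $\partial h\colon F\to G$ in such a way that
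\begin{enumerate}
\item $\partial(t_K)=t$ for every isomorphism $t\colon F\to G$;
\item $\partial(h'h)=\partial h'\circ\partial h$ for homeomorphisms $h\colon F(K)\to G(K)$ and $h'\colon G(K)\to H(K)$;
\item if $m\colon F\to F'$, $n\colon G\to G'$ are natural transformations and $h\colon F(K)\to G(K)$, $h'\colon F'(K)\to G'(K)$ are homeomorphisms with $h'm_K=n_Kh$, then $\partial h'\circ m=n\circ\partial h$.
\end{enumerate}
\end{thm}

We call $\partial h$ the \emph{derivative} of $h$. The proof occupies the next two sections, in which all functors are as in the theorem. We use the following notation.

Let $o\in K$ be the point with $\dom o=\emptyset$. For $A\subset\kappa_3$, define a retraction $r_A\colon K\to K$ in two steps. First replace $x_\alpha$ by $*$ for all $\alpha\notin A$. Then, in each remaining coordinate, replace by $0$ all entries of the Cantor cube whose indices are not in $A$. We have $r_Ar_B=r_{A\cap B}$. The space $r_s(K)$ is metrizable for finite $s$, and the net $(r_s)_{s\in\Fin(A)}$ converges uniformly to $r_A$. Put
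$$Z_A=r_A^{-1}(o)=\{x\in K\mid A\cap\dom x=\emptyset\},\qquad Y=Z_\Lambda .$$
These sets are closed and invariant under all $r_B$, and $Z_s$ is clopen for finite $s$.

Finally, for $\alpha\in\Lambda$ let $j_\alpha\colon V\to K$ send $u$ to the point $x$ with $\dom x=\{\alpha\}$ and $x_\alpha=(u,0)$.

\section{Invariants of homeomorphisms}

Let $h\colon F(K)\to G(K)$ be a homeomorphism. For $a,a'\in F(K)$ we write $a\sim_Aa'$ if $F(r_A)a=F(r_A)a'$, and we use the same notation in $G(K)$. Note that $a\sim_AF(r_A)a$. A set $A\subset\kappa_3$ is \emph{admissible} for $h$ if, for all $a,a'$,
$$a\sim_Aa'\iff ha\sim_Aha'.$$
We need the following version of Shchepin's spectral theorem.

\begin{lemma}\label{l:spec}
Let finitely many homeomorphisms as above be given. Every $S\subset\kappa_3$ with $|S|\ge\lambda$ is contained in a set $A$ of the same cardinality that is admissible for all of them. If $|S|=\kappa_1$, one can also arrange that $A\cap\kappa_2$ is an ordinal. The intersection of two admissible sets is admissible.
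\end{lemma}

\begin{proof}
By Lemma \ref{l:cont}, $a\sim_Aa'$ if and only if $a\sim_sa'$ for all $s\in\Fin(A)$. Take $A=\kappa_3$. It follows that the continuous real functions on $F(K)$ that are $\sim_s$-invariant for some finite $s$ form a point-separating unital algebra. By the Stone--Weierstrass theorem, every continuous function on $F(K)$ is $\sim_C$-invariant for some countable $C$.

For finite $s$, the space $G(r_s(K))$ embeds in $G(Q)$. So the relation $\sim_s$ on $G(K)$ is the equality of the values of at most $\lambda$ continuous functions. Composing them with $h$, we find a small set $s^+$ such that $a\sim_{s^+}a'$ implies $ha\sim_sha'$. Enlarge $s^+$ so that it serves all the given homeomorphisms and their inverses. Then any $A$ that contains $s^+$ for every $s\in\Fin(A)$ is admissible. Such a set is obtained from $S$ in $\omega$ steps, without changing the cardinality. If $|S|=\kappa_1$, we also add at every step all predecessors of the elements of $\kappa_2$ obtained so far.

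If $a\sim_{A\cap B}a'$, then $a\sim_AF(r_A)a\sim_BF(r_A)a'\sim_Aa'$. Thus $\sim_{A\cap B}$ is the equivalence relation generated by $\sim_A$ and $\sim_B$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{l:mark}
The homeomorphism $h$ maps $F(Y)$ onto $G(Y)$ and $F(\{o\})$ onto $G(\{o\})$. If $A$ is admissible, it maps $F(Z_A)$ onto $G(Z_A)$ and $F(r_A^{-1}Y)$ onto $G(r_A^{-1}Y)$.
\end{lemma}

\begin{proof}
Take an admissible $A\supset\kappa_2$ of cardinality $\kappa_2$. We claim that $a\in F(Y)$ if and only if the $\sim_A$-class of $a$ is $\{a\}$.

The map $r_A$ is the identity on $Y$, and $r_A^{-1}(Y)=Y$. Hence, if $a'\sim_Aa\in F(Y)$, then $a'\in F(Y)$ and $a'=a$. For the converse, pick $\xi\in\kappa_3\setminus A$. For $i=0,1$, let $e_i\colon K\to K$ replace by $i$ the $\xi$-th entry of every coordinate $x_\alpha$ with $\alpha\in\Lambda\cap\dom x$. Then $r_Ae_i=r_A$ and $e_0(K)\cap e_1(K)=Y$. If the class of $a$ is $\{a\}$, then $a=F(e_0)a=F(e_1)a$, so $a\in F(Y)$. The claim holds for $G$ too, and therefore $h(F(Y))=G(Y)$.

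Next take an admissible $A\supset\kappa_1$ of cardinality $\kappa_1$, and $\xi\in\kappa_2\setminus A$. Now $Y\cap r_A^{-1}(o)=\{o\}$, and the images of the two self-maps of $Y$ that replace the $\xi$-th entry by $0$ and by $1$ meet only in $o$. The same argument shows that $F(\{o\})$ consists of those $a\in F(Y)$ that are $\sim_A$-equivalent to no other point of $F(Y)$. Thus $h(F(\{o\}))=G(\{o\})$.

Finally, $F(Z_A)$ and $F(r_A^{-1}Y)$ are the $\sim_A$-saturations of $F(\{o\})$ and $F(Y)$, respectively.
\end{proof}

In what follows, all nets are indexed by $s\in\Fin(\Lambda)$. Given $B\subset\kappa_3$, we call $b\in G(K)$ \emph{$B$-tight} if the net $(Z_{s\cap B})$ is $b$-negligible. This property depends only on the $\sim_B$-class of $b$.

\begin{lemma}\label{l:tight}
Let $A$ and $B$ be admissible, where $A\supset\kappa_1$ and $B$ is small. Let $\beta\in(B\cap\Lambda)\setminus A$ and $v\in F(V)$. Then $b=hF(j_\beta)v$ lies in $G(Z_A)$ and is $B$-tight.
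\end{lemma}

\begin{proof}
Put $a=F(j_\beta)v$. Since $a\in F(Z_A)$, we have $b\in G(Z_A)$.

The clopen set $W=\{x\mid\beta\in\dom x\}$ satisfies $r_B^{-1}(W)=W$, so every $c\sim_Ba$ lies in $F(W)$. Also $W\cap r_A^{-1}(Y)\subset Z_A$, because $\dom x\subset\Lambda$ for $x\in W$. Thus every $c\in F(r_A^{-1}Y)$ with $c\sim_Ba$ lies in $F(Z_A)$. By Lemma \ref{l:mark}, this property passes to $b$:
\begin{equation}\label{e:star}
c\in G(r_A^{-1}Y)\ \text{ and }\ c\sim_Bb\quad\Longrightarrow\quad c\in G(Z_A).
\end{equation}

Choose $\gamma\in\kappa_1\setminus B$ and a point $y\in Y$ with $\dom y=\{\gamma\}$. Define $g_s\colon Z_A\to K$ by
$$g_s(x)=\begin{cases}y,&x\in Z_{s\cap B},\\ r_B(x),&x\notin Z_{s\cap B}.\end{cases}$$
The values of $g_s$ lie in $r_A^{-1}(Y)$. The maps $r_Bg_s$ and $r_B$ agree outside $Z_{s\cap B}$. On $Z_A\cap Z_{s\cap B}$ both take values in the compact set $r_B(K)\cap Z_A\cap Z_{s\cap B}$. These sets decrease to $\{o\}$, since $A\supset\kappa_1$. Hence $r_Bg_s\to r_B$ uniformly on $Z_A$. By Lemma \ref{l:cont} and \eqref{e:star}, every cluster point $c$ of the net $G(g_s)b$ lies in $G(Z_A)$.

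Let $\psi\colon K\to D$ be the indicator of $\{x\mid\gamma\in\dom x\}$. On $Z_A$ we have $\psi=0$ and $\psi g_s=\chi_{Z_{s\cap B}}$. So every cluster point of $G(\chi_{Z_{s\cap B}})b$ has the form $G(\psi)c$ with $c\in G(Z_A)$, and therefore lies in $G(\{0\})$.
\end{proof}

We now pass from $G(K)$ back to $G(V)$. Consider the closed relation
$$E=(\{o\}\times V)\cup\{(x,\bar x_\alpha)\mid \dom x=\{\alpha\}\subset\Lambda\}\subset K\times V.$$
We say that $w\in G(V)$ is a \emph{$B$-label} of $b\in G(K)$ if $(G(r_B)b,w)\in E^G$.

\begin{lemma}\label{l:label}
Let $A,B,B'\subset\kappa_3$, where $B\subset A$ and $A\cap\kappa_2$ is an ordinal. Let $b\in G(K)$ be $B$-tight, and let $b'\in G(Z_A)$ be $B'$-tight. Suppose that $c\sim_Bb$ and $c\sim_{B'}b'$ for some $c\in G(K)$. Then $b$ has a unique $B$-label $w$, $b'$ has a unique $B'$-label $w'$, and $(w,w')\in R^G$.
\end{lemma}

\begin{proof}
Fix $u_0\in V$. For $s\in\Fin(\Lambda)$, define a map $\varphi_s\colon K\to V$ as follows: $\varphi_s(x)=u_0$ for $x\in Z_s$, and otherwise $\varphi_s(x)=\bar x_\alpha$, where $\alpha=\min(s\cap\dom x)$. It is continuous, because the sets $\{x\mid\alpha\in\dom x\}$ are clopen.

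Suppose that $w$ is a $B$-label of $b$, and let $e\in G(E)$ have the projections $G(r_B)b$ and $w$. The sets $E\cap(Z_{s\cap B}\times V)$ form an $e$-negligible net, and $\varphi_{s\cap B}\pr_1=\pr_2$ outside them. Apply Lemma \ref{l:negl} to the diagonal of $V\times V$. Since $\varphi_{s\cap B}r_B=\varphi_{s\cap B}$, we obtain $w=\lim_sG(\varphi_{s\cap B})b$. Thus $b$ has at most one $B$-label. Likewise, $b'$ has at most one $B'$-label.

We have $G(r_{B'})c=G(r_{B'})b'\in G(Z_A)$, whence $c\in G(Z_{A\cap B'})$. The nets $(Z_{s\cap B})$ and $(Z_{s\cap B'})$ are $c$-negligible. Let $x\in Z_{A\cap B'}$ lie outside $Z_{s\cap B}\cup Z_{s\cap B'}$. Then $\dom x$ contains some $\alpha\in s\cap B$ and some $\beta\in s\cap B'$. Since $\dom x$ misses $A\cap B'$, we have $\alpha\in A\setminus B'$ and $\beta\notin A$. So $\alpha<\beta$ and $\dom x=\{\alpha,\beta\}$. Consequently,
$$(r_Bx,\varphi_{s\cap B}x)\in E,\quad (r_{B'}x,\varphi_{s\cap B'}x)\in E,\quad (\varphi_{s\cap B}x,\varphi_{s\cap B'}x)\in R.$$
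Let $(w,w')$ be a cluster point of the net $(G(\varphi_{s\cap B})c,G(\varphi_{s\cap B'})c)$. Three applications of Lemma \ref{l:negl} on the space $Z_{A\cap B'}$ show that $w$ and $w'$ are the required labels and that $(w,w')\in R^G$.
\end{proof}

\section{The derivative of a homeomorphism}

A \emph{scale} for $h$ is a chain $A_0\subset A_1\subset A_2\subset A_3$ of admissible sets of cardinality $\kappa_1$ such that every $\delta_i=A_i\cap\kappa_2$ is an ordinal, $\delta_0\ge\kappa_1$, and $|\delta_{i+1}\setminus\delta_i|=\kappa_1$. Scales exist by Lemma \ref{l:spec}. A \emph{frame} over a scale consists of small admissible sets $B_0,\dots,B_3$ and ordinals $\alpha_i\in(B_i\cap\kappa_2)\setminus A_i$ such that
$$B_i\subset A_k\quad\text{and}\quad\alpha_i\notin B_k\qquad\text{for }i<k.$$
Note that then $\alpha_i\in\Lambda$, $\alpha_0<\dots<\alpha_3$, and $\alpha_i\in B_k$ only for $i=k$.

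Any ordinal $\alpha_3\in\kappa_2\setminus\delta_3$ and any small admissible $B_3\ni\alpha_3$ can be included in a frame. Indeed, for $i=2,1,0$ successively choose $\alpha_i\in\delta_{i+1}\setminus\delta_i$ outside the small sets $B_k$, $k>i$. Let $B_i$ be the intersection of $A_{i+1}$ with a small admissible set containing $\alpha_i$. In the same way, \emph{two} pairs $(\alpha_3,B_3)$ can be completed to frames by the same pairs $(\alpha_i,B_i)$, $i\le2$. Also, finitely many homeomorphisms have a common scale and a common frame.

For $v\in F(Q)$, we denote by $v^i$ its copy in $F(Q_i)\subset F(V)$. Given a frame, put
$$b_i(v)=hF(j_{\alpha_i})v^i\in G(K).$$
By Lemma \ref{l:tight}, $b_i(v)$ is $B_i$-tight and lies in $G(Z_{A_i})$.

\begin{prop}\label{p:theta}
There is a map $\theta_h\colon F(Q)\to G(Q)$ such that, for every scale, every frame over it and every $i$, the element $\theta_h(v)^i$ is the unique $B_i$-label of $b_i(v)$. Moreover, $\theta_hF(\sigma)=G(\sigma)\theta_h$ and $\theta_hF(d)=G(d)\theta_h$.
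\end{prop}

\begin{proof}
Fix a frame. Let $f\colon Q_i\to Q_k$ be one of the five arrows, regarded as a self-map of $Q$. Define $p\colon Q\to K$ by sending $q$ to the point $x$ with
$$\dom x=\{\alpha_i,\alpha_k\},\qquad x_{\alpha_i}=((q,i),0),\qquad x_{\alpha_k}=((f(q),k),0).$$
Then $r_{B_i}p(q)=j_{\alpha_i}(q,i)$ and $r_{B_k}p(q)=j_{\alpha_k}(f(q),k)$. Since $B_i$ and $B_k$ are admissible, the element $c=hF(p)v$ satisfies $c\sim_{B_i}b_i(v)$ and $c\sim_{B_k}b_k(F(f)v)$. So Lemma \ref{l:label} applies with $(A,B,B')=(A_k,B_i,B_k)$. The three identity arrows show that every $b_i(v)$ has a unique $B_i$-label $w_i(v)$. For all five arrows we get
\begin{equation}\label{e:arrow}
(w_i(v),\,w_k(F(f)v))\in R^G .
\end{equation}

In particular, $(w_i(v),w_{i+1}(v))\in R^G$ for $i=0,1,2$. Every arrow increases the index. Using Lemma \ref{l:rel}(a),(b) from left to right along this chain, we obtain $w_i(v)\in G(\bigcup_{l\ge i}Q_l)$. From right to left we obtain $w_i(v)\in G(\bigcup_{l\le i}Q_l)$. Hence $w_i(v)\in G(Q_i)$.

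The set $R\cap(Q_i\times Q_{i+1})$ is the graph of the identity. By Lemma \ref{l:rel}(b),(c), there is $\theta(v)\in G(Q)$ with $w_i(v)=\theta(v)^i$ for all $i$. For the same reason, \eqref{e:arrow} gives $\theta F(f)=G(f)\theta$ for $f=\sigma$ and $f=d$. The graph
$$\{(v,w)\mid (G(r_{B_3})b_3(v),w^3)\in E^G\}$$
of $\theta$ is closed, so $\theta$ is continuous.

The map $\theta$ is determined by the pair $(\alpha_3,B_3)$, and also by the pair $(\alpha_2,B_2)$. Any two pairs $(\alpha_3,B_3)$ over a given scale have a common completion, so $\theta$ does not depend on the frame. For two scales, a pair $(\alpha_3,B_3)$ with sufficiently large $\alpha_3$ serves both. Thus $\theta$ does not depend on the scale either.
\end{proof}

\begin{prop}\label{p:chain}
If $h\colon F(K)\to G(K)$ and $h'\colon G(K)\to H(K)$ are homeomorphisms, then $\theta_{h'h}=\theta_{h'}\theta_h$.
\end{prop}

\begin{proof}
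Take a common scale and frame for $h$ and $h'$. They serve $h'h$ as well. Let $v\in F(Q)$, $w=\theta_h(v)$ and $b=hF(j_{\alpha_2})v^2$. Since $\alpha_2\notin B_3$, Lemma \ref{l:mark} gives $b\in G(Z_{B_3})$. The $B_2$-label of $b$ is $w^2$. By Lemma \ref{l:rel}(b), the elements $G(r_{B_2})b$ and $w^2$ are the projections of some $e\in G(E')$, where
$$E'=E\cap\big(r_{B_2}(Z_{B_3})\times Q_2\big).$$

For $(x,(q,2))\in E'$, let $p(x,(q,2))$ be obtained from $x$ by setting its $\alpha_3$-th coordinate equal to $((q,3),0)$. This point lies in $K$. Indeed, either $x=o$, or $\dom x=\{\alpha\}\subset B_2\cap\Lambda$, in which case $\alpha<\alpha_3$ and $\bar x_\alpha=(q,2)$. The map $p\colon E'\to K$ satisfies
$$r_{B_2}p(x,(q,2))=x,\qquad r_{B_3}p(x,(q,2))=j_{\alpha_3}(q,3).$$
Hence $G(p)e\sim_{B_2}b$ and $G(p)e\sim_{B_3}G(j_{\alpha_3})w^3$. For $c=h'G(p)e$ we obtain
$$c\sim_{B_2}h'hF(j_{\alpha_2})v^2,\qquad c\sim_{B_3}h'G(j_{\alpha_3})w^3 .$$
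By Lemmas \ref{l:tight} and \ref{l:label}, $(\theta_{h'h}(v)^2,\theta_{h'}(w)^3)\in R^H$. By Lemma \ref{l:rel}, this means that $\theta_{h'h}(v)=\theta_{h'}(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Propositions \ref{p:theta} and \ref{p:cube}, there is a unique natural transformation $\partial h\colon F\to G$ with $(\partial h)_Q=\theta_h$. By the uniqueness part of Proposition \ref{p:cube}, it suffices to check (1)--(3) on $Q$.

If $h=t_K$, then $b_3(v)=G(j_{\alpha_3})(t_Qv)^3$. Since $(j_{\alpha_3}(u),u)\in E$ for all $u\in V$, this element has the $B_3$-label $(t_Qv)^3$. This proves (1). Property (2) is Proposition \ref{p:chain}. It follows that $\partial(h^{-1})$ is inverse to $\partial h$, so $\partial h$ is an isomorphism.

For (3), take a common frame for $h$ and $h'$. By naturality, $n_K\times n_V$ maps $E^G$ into $E^{G'}$. Therefore $(n_Q\theta_h(v))^3$ is a $B_3$-label of
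$$n_KhF(j_{\alpha_3})v^3=h'F'(j_{\alpha_3})(m_Qv)^3.$$
Hence $n_Q\theta_h=\theta_{h'}m_Q$.
\end{proof}

\section{Classification of functors by their values}

In this section $K=K_{\aleph_0}$, a compactum of weight $\aleph_3$. Since $F(Q)$ is metrizable for every normal $F$, the first two statements are special cases of Theorem \ref{t:main}.

\begin{cor}\label{c:main}
For normal functors $F$ and $G$, the following are equivalent:
\begin{enumerate}
\item $F(K)$ and $G(K)$ are homeomorphic;
\item $F(X)$ and $G(X)$ are homeomorphic for every compactum $X$;
\item $F$ and $G$ are isomorphic.
\end{enumerate}
Moreover, $\partial$ is a split epimorphism from the homeomorphism group of $F(K)$ onto the automorphism group of $F$.
\end{cor}

\begin{cor}
Natural transformations $m\colon F\to F'$ and $n\colon G\to G'$ of normal functors are isomorphic if and only if the maps $m_K$ and $n_K$ are homeomorphic.
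\end{cor}

Let $\Pi_\tau$ denote the power functor, $\Pi_\tau(X)=X^\tau$.

\begin{cor}\label{c:powers}
For normal functors $F$, $G$ and an infinite cardinal $\tau$, the following are equivalent:
\begin{enumerate}
\item $F(X^\tau)$ and $G(X^\tau)$ are homeomorphic for every compactum $X$;
\item $F(X^\tau)$ and $G(X^\tau)$ are homeomorphic for $X=K_\tau$;
\item the functors $F\Pi_\omega$ and $G\Pi_\omega$ are isomorphic.
\end{enumerate}
In particular, condition (1) does not depend on $\tau$.
\end{cor}

\begin{proof}
Since $X^\tau\cong(X^\tau)^\omega$, (3) implies (1), and (1) contains (2). Assume (2). The functors $F\Pi_\tau$ and $G\Pi_\tau$ are prenormal, and their values on $Q$ have weight $\tau$. Theorem \ref{t:main} with $\lambda=\tau$ gives an isomorphism $t\colon F\Pi_\tau\to G\Pi_\tau$.

Apply the proof of Lemma \ref{l:spec} to the homeomorphism $t_Q\colon F(Q^\tau)\to G(Q^\tau)$, with $\lambda=\aleph_0$ and with the coordinate retractions of $Q^\tau$ in place of the maps $r_A$. We obtain a countably infinite $A\subset\tau$ and a homeomorphism $\theta\colon F(Q^A)\to G(Q^A)$ such that $\theta F(\pr_A)=G(\pr_A)t_Q$. For $f\colon Q\to Q$ we have $\pr_Af^\tau=f^A\pr_A$. Since $t$ is natural and $F(\pr_A)$ is onto, $\theta F(f^A)=G(f^A)\theta$. Now (3) follows from Proposition \ref{p:cube}.
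\end{proof}

Returning to measures, we see that $K$ separates $P$ and $I$ not only from each other, but from every normal functor carrying the other kind of convexity. See \cite{Z} for max-plus convex sets and max-plus affine maps.

\begin{cor}
Let $F$ be a normal functor. If $F$ factors through the category of convex compacta and affine maps, then $F(K)$ is not homeomorphic to $I(K)$. If $F$ factors through the category of max-plus convex compacta and max-plus affine maps, then $F(K)$ is not homeomorphic to $P(K)$.
\end{cor}

\begin{proof}
Otherwise, by Corollary \ref{c:main}, one of the functors $I$, $P$ would carry both structures, and the induced maps would preserve both. For finite $X$, each of the spaces $I(X)$, $P(X)$ has only one point fixed by all permutations of $X$. Hence
$$\delta_x\oplus\delta_y=\tfrac12(\delta_x+\delta_y),\qquad \delta_x\oplus\delta_y\oplus\delta_z=\tfrac13(\delta_x+\delta_y+\delta_z).$$
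Identifying $z$ with $y$, we get $\frac12(\delta_x+\delta_y)=\frac13\delta_x+\frac23\delta_y$. Thus $\delta_x=\delta_y$ for distinct $x$ and $y$, a contradiction.
\end{proof}

\section{Remarks and open problems}

\subsection{Functors that are not normal}
Corollary \ref{c:main} does not hold for all functors that commute with inverse limits.

\begin{exam}
For $k=1,2$, let $M_k(X)$ be the space of homomorphisms $\mu\colon C(X,\mathbb Z/4)\to\mathbb Z/4$ with $\mu(1_X)=k$, with the topology of pointwise convergence. These functors commute with inverse limits and preserve singletons, the empty set and metrizability. For nonempty $X$, the spaces $M_1(X)$ and $M_2(X)$ are cosets of the same compact group, so they are homeomorphic. However, the transposition of $D$ has a fixed point in $M_2(D)$ and none in $M_1(D)$. Thus $M_1$ and $M_2$ are not isomorphic.
\end{exam}

Our proof uses the preservation of preimages throughout. It therefore does not cover the superextension functor or the functor $O$ of order-preserving functionals, which contains both $P$ and $I$.

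\begin{que}
Does Corollary \ref{c:main}, possibly with another space $K$, remain true for functors that satisfy all conditions of normality except the preservation of preimages?
\end{que}

\subsection{Weight of the test space}
The pair $P$, $I$ shows that the space in Corollary \ref{c:main} cannot be metrizable. In our construction the cardinal $\aleph_3$ is needed only in Lemma \ref{l:mark}.

\begin{que}
What is the least weight of a compactum on which nonisomorphic normal functors take nonhomeomorphic values: $\aleph_1$, $\aleph_2$ or $\aleph_3$?
\end{que}

\subsection{Powers of metrizable spaces}
In Corollary \ref{c:powers} the base of the power is not metrizable, whereas \cite{S} is mainly concerned with metrizable bases.

\begin{que}
Suppose that $F$ and $G$ are normal and that $F(X^\tau)$ and $G(X^\tau)$ are homeomorphic for all metrizable $X$ and all infinite $\tau$. Are $F\Pi_\omega$ and $G\Pi_\omega$ isomorphic?
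\end{que}

\subsection{Convex structures}
The derivative turns homeomorphisms into natural ones. It is not clear whether the same can be done for algebraic operations.

\begin{que}
Suppose that all nonempty values of a normal functor are homeomorphic to convex (respectively, max-plus convex) compacta. Does the functor factor through the corresponding category?
\end{que}

\end{document}
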